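# GLOBALLY STABLE CHAOS SYNCHRONIZATION IN LASER DIODES WITH ANY NUMBER OF INCOHERENT OPTICAL FEEDBACKS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We prove that laser diodes with incoherent optical feedbacks and incoherent optical injection synchronize from arbitrary initial conditions. The driven laser is shown to contract a hyperbolic metric whenever the product of its relaxation frequency and photon lifetime is at least one half. Under this condition lag, complete, anticipating and cascaded synchronization of open-loop receivers are globally exponentially stable, for any number of transmitter loops with any strengths and delays. The same holds for weakly closed receivers and for balanced bidirectional coupling. We also prove that the synchronized motion can be chaotic. For every pump above threshold and sufficiently weak spontaneous emission, three feedback loops produce positive topological entropy, and the receiver locks to this chaos from any initial state. Finally, we bound the error caused by parameter mismatches and bounded noise.

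PACS number(s): 05.45.Xt, 42.55.Px, 42.65.Sf, 02.30.Ks

## INTRODUCTION

A chaotic signal can carry a message if a distant receiver is able to reproduce it [1,2]. Laser diodes with delayed feedback are convenient sources of such signals. Incoherent feedback [3] is especially attractive, because the returning light only depletes the carriers and the optical frequencies need not be matched. Rogister and co-workers used this property in a synchronization scheme with one feedback loop [4].

Shahverdiev and Shore [5] extended the scheme to two loops. They found existence conditions for lag, complete, anticipating, bidirectional and cascaded synchronization. An existence condition does not tell us whether the lasers will reach the synchronized state. In [5] this question was regarded as analytically inaccessible and was examined by simulation.

The analytical work on related systems is local. Landsman and Schwartz [6] estimated the sum of the transverse Lyapunov exponents of optoelectronically coupled lasers and argued for stability at long delays. The long-delay theories of [7,8] express stability through exponents which, for a chaotic laser, must be computed numerically. Grigorieva and Kaschenko [9] derived asymptotic maps for spiking lasers. We know of no earlier proof of stable chaos synchronization, local or global, for the model of [4,5].

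In this paper we give such a proof. Theorem 1 turns the existence conditions into global stability statements, under explicit hypotheses that involve neither the delays nor the transmitter's feedback strengths. Theorem 2 constructs globally synchronized chaos at every pump above threshold.

Several of our tools are classical. We use contraction analysis in the sense of [10], with a quadratic form analogous to Sonin's energy for second-order equations [11]. The reduction of a delay equation to an interval map follows the approach of [9,12]. What is new is the contraction property of the laser, the three-loop construction, and their consequences. No simulations are used.

## SYSTEM MODELLING

The photon number $P$ and carrier number $N$ of each laser obey [4,5]

$$\frac{dP}{dt}=\Big(G-\frac1{\tau_p}\Big)P+\beta N,\qquad \frac{dN}{dt}=I-\frac N{\tau_s}-G(P+U),\tag{1}$$

with $G=G_N(1-\epsilon P)(N-N_0)$. Here $\tau_p$ and $\tau_s$ are the photon and carrier lifetimes, $I$ is the current, $\beta$ the spontaneous emission rate, and $U\ge0$ the total incoherent light entering the laser. As in the simulations of [5] we put $\epsilon=0$; small $\epsilon$ is treated later.

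We measure time in units of $\tau_p$ and set $(p,n,u)=G_N\tau_p\,(P,N-N_0,U)$. Then

$$p'=(n-1)p+b(n+n_0),\qquad n'=j-n(a+p+u),\tag{2}$$

where

$$a=\tau_p/\tau_s,\quad b=\beta\tau_p,\quad n_0=G_N\tau_pN_0,\quad j=G_N\tau_p^2(I-N_0/\tau_s).$$

We assume throughout that $0\le b<a<1$, $b\le n_0$, $n_0>0$, and that the laser is above threshold, $j>a$. Initial data have $P>0$ and $N\ge0$. We abbreviate

$$\Gamma=a+p+u,\qquad h=b(n+n_0)/p,$$

so that $(\ln p)'=n-1+h$ and $n'=j-\Gamma n$.

Since $n'\ge j$ while $n\le 0$, the variable $n$ becomes and stays positive. From then on

$$(p+n)'\le j+bn_0-(a-b)(p+n),\qquad p'\ge -p+bn_0 .$$

Fix $M>(j+bn_0)/(a-b)$. For every input $u\ge0$ the region

$$R=\{p>0,\ n>0,\ p+n\le M\}$$

is forward invariant, and every solution enters it. Eventually we also have $p\ge p_{\min}:=bn_0/2$.

For unidirectional coupling with any finite number of loops the inputs are

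$$u_1=\sum_i k_i\,p_1(t-\tau_i),\qquad u_2=\sum_i\big[k_i'\,p_2(t-\tau_i)+K_i\,p_1(t-\tau_i-\Delta)\big].\tag{3}$$

All strengths are nonnegative, and $\tau_i+\Delta\ge0$ whenever $K_i>0$. Under the existence conditions $k_i=k_i'+K_i$ there is a synchronization manifold

$$p_2(t)=p_1(t-\Delta),\qquad n_2(t)=n_1(t-\Delta).\tag{4}$$

It describes lag, complete or anticipating synchronization for $\Delta>0$, $\Delta=0$ or $\Delta<0$. The scheme of [5] has two loops and one nonzero $K_i$. The receiver is *open loop* if all $k_i'=0$. This arrangement is obtained by dividing the returning light between the two lasers, and for one loop it is the scheme of [4].

For bidirectional coupling we take

$$u_{1}=\sum_i\big[k_i\,p_{1}(t-\tau_i)+K_i\,p_{2}(t-\tau_i)\big],\tag{5}$$

with $u_2$ given by exchanging the lasers, and $\Delta=0$. In both configurations

$$u_2(t)-u_1(t-\Delta)=\sum_i c_i\big[p_2(t-\tau_i)-p_1(t-\Delta-\tau_i)\big],\tag{6}$$

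where $c_i=k_i'$ for (3) and $c_i=k_i-K_i$ for (5). We put $\kappa=\sum_i|c_i|$.

To measure the synchronization error we use the metric

$$\frac{dp^2}{p^2}+\frac{dn^2}{np}=4\,\frac{dX^2+dY^2}{X^2},\qquad X=\sqrt p,\quad Y=\sqrt n .\tag{7}$$

Up to a constant factor this is the Poincaré metric of the half-plane $X>0$. The line $Y=0$ and the semicircle $X^2+Y^2=M$ are geodesics, so $R$ is geodesically convex. Let $D$ be the distance between two states in $R$. Integration along the geodesic gives $|p_2-p_1|\le MD$ and $|n_2-n_1|\le MD$.

Our condition on the laser is

$$\sigma:=2\sqrt j+a-1\ge0 .\tag{8}$$

Neglecting spontaneous emission, the undamped relaxation frequency of the solitary laser is $\omega_R=\sqrt{j-a}/\tau_p$. Thus (8) holds whenever $\omega_R\tau_p\ge1/2$. It allows underdamped lasers, with damping ratio down to about $1/4$.

**Lemma 1.** *Assume (8) and $b>0$, and let $\rho=bn_0/(4M)$. For every continuous input $u\ge0$, the distance between two solutions of (2) in $R$ decreases at least as fast as $e^{-\rho t}$.*

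*Proof.* Write an infinitesimal perturbation of $(p,n)$ as $(p\xi,v)$ and put $w=np$. Then

$$\xi'=(1+b/p)v-h\xi,\qquad v'=-\Gamma v-w\xi,\qquad w'/w=j/n-\Gamma+n-1+h .$$

The squared length of the perturbation is $Q=\xi^2+v^2/w$. When we differentiate it, the terms $\pm2\xi v$ cancel:

$$Q'=-2h\xi^2+\frac{2b}{p}\xi v-\Big(\Gamma+\frac jn+n-1+h\Big)\frac{v^2}{w}.$$

We now use three inequalities:

$$\frac{2b}p\xi v\le h\xi^2+b\frac{v^2}w,\qquad \frac jn+n\ge2\sqrt j,\qquad p+\frac h2\ge\sqrt{2bn_0}\ge b .$$

The first is Young's inequality together with $b^2w/(p^2h)=bn/(n+n_0)\le b$. As $u\ge0$, they give

$$Q'\le-\frac h2\,Q-\sigma\frac{v^2}{w}.\tag{9}$$

In $R$ we have $h\ge bn_0/M$, so $Q'\le-2\rho Q$. Join the two states by a geodesic and transport it with the flow. The curve stays in $R$, and its length decreases at least at rate $\rho$. ∎

Suppose the second solution $(p_2,n_2)$ has additional terms $(f_p,f_n)$ on the right of (2). Lemma 1 and the triangle inequality over a short time step give, for the upper right derivative,

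$$D'\le-\rho D+\Big(\frac{f_p^2}{p_2^2}+\frac{f_n^2}{n_2p_2}\Big)^{1/2}.\tag{10}$$

**Theorem 1.** *Assume (8), $b>0$, and*

$$\kappa<\kappa_0:=\rho\sqrt{p_{\min}}\;M^{-3/2}.$$

*Then in both configurations the manifold (4) attracts every solution exponentially. The number of loops, the delays and the strengths are otherwise arbitrary. For $\kappa=0$ the error is $O(e^{-\rho t})$.*

*Proof.* Let $D(t)$ be the distance between laser 2 at time $t$ and laser 1 at time $t-\Delta$. Regard both as driven by $u_1(t-\Delta)$. Laser 2 then has the additional term $f_n=-n_2[u_2(t)-u_1(t-\Delta)]$. For large $t$, Eqs. (6) and (10) yield

$$D'\le-\rho D+q\max_{[t-\tau,t]}D,\qquad q=\kappa M\sqrt{M/p_{\min}}<\rho,\tag{11}$$

where $\tau=\max\tau_i$. By Halanay's inequality [13], $D=O(e^{-\gamma t})$, where $\gamma>0$ solves $\gamma+qe^{\gamma\tau}=\rho$. ∎

Some restriction on $\kappa$ is unavoidable. Let $\bar k=\sum k_i$, take $b=0$, and give the receiver one closed loop of strength $k'>1$ and delay $\tau$. At the steady state $p_*=(j-a)/(1+\bar k)$ the transverse characteristic equation is

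$$\lambda^2+j\lambda+p_*(1+k'e^{-\lambda\tau})=0 .$$

It has an unstable root for every sufficiently long delay [14], and this root survives for small $b>0$.

The constants $\rho$ and $\kappa_0$ are very conservative. In particular, the stability is not an effect of spontaneous emission.

**Proposition.** *Let $\sigma>0$. Along every transmitter orbit, the largest transverse Lyapunov exponent of the open-loop receiver is at most $-c(j-a)/(1+\bar k)$. The constant $c>0$ depends only on $\sigma$, $M$ and $\bar k$.*

*Proof.* We have

$$(\xi v)'=(w+bn)\,v^2/w-(h+\Gamma)\xi v-w\xi^2 .$$

For large $t$, $w\le M^2/4$ and $\Gamma\le\Gamma_M:=a+(1+\bar k)M$. Hence $|\xi v|\le MQ/4$ and $\Gamma|\xi v|\le w\xi^2/2+\Gamma_M^2v^2/(2w)$. Choose $\vartheta>0$ small, depending only on $\sigma,M,\bar k$. Then $\tilde Q=Q+\vartheta\xi v$ lies between $Q/2$ and $2Q$, and (9) gives

$$\tilde Q'\le-\frac h4Q-\frac\sigma2\frac{v^2}w-\frac\vartheta2w\xi^2\le-2c\,(w+Mh)\,\tilde Q .$$

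Since $w+Mh\ge p'+p$, it remains to bound the time average $\langle p\rangle$ from below. The following relations hold up to terms that vanish as the averaging time grows. From $(\ln p)'\ge n-1$ we get $\langle n\rangle\le1$. Averaging $(\ln n)'=j/n-\Gamma$ then gives

$$a+(1+\bar k)\langle p\rangle=j\langle1/n\rangle\ge j .\qquad∎$$

## CASCADED CHAOS SYNCHRONIZATION

Consider the transmitter followed by a finite chain of open-loop receivers,

$$u_{m+1}(t)=\sum_i k_i\,p_m(t-\tau_i-\Delta_m),\qquad \Delta_m\ge-\min_i\tau_i .$$

Cascades of this kind lengthen the anticipation time [5,15].

**Corollary.** *Assume (8) and $b>0$. From any initial conditions, laser $m\ge2$ approaches the state of laser 1 at time $t-\Delta_1-\dots-\Delta_{m-1}$, with error $O(t^{m-2}e^{-\rho t})$.*

*Proof.* Let $D_m$ be the corresponding distance. The case $m=2$ is Theorem 1. The input of laser $m+1$ differs from the shifted input of laser 1 by at most $M\sum_ik_iD_m(t-\tau_i-\Delta_m)$. By (10) and induction,

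$$D_{m+1}'\le-\rho D_{m+1}+O(t^{m-2}e^{-\rho t}),$$

and integration completes the proof. ∎

Arbitrarily long anticipation is therefore possible without loss of global stability.

## EXISTENCE OF SYNCHRONIZED CHAOS

The preceding results hold whatever the transmitter does. We now prove that it can be chaotic. Condition (8) is not assumed in this section.

**Theorem 2.** *Fix $0<a<1$, $j>a$ and $n_0>0$. There are $k>1$ and $\theta>6$ such that the following holds for every sufficiently large $T$ and all $0\le b\le b_0(T)$, where $b_0(T)>0$. The transmitter with*

$$u(t)=k\,[\,p(t-T)+p(t-3T)+p(t-\theta T)\,]$$

*has a compact forward-invariant set of positive topological entropy. For every transmitter orbit in this set, the open-loop receiver synchronizes exponentially from every initial state. If $j\ge2a$, any $k\ge3$ can be used.*

The mechanism is as follows. A pulse starting at $t=0$ lasts until its first echo extinguishes it at $t\approx T$. Its first two echoes leave a gap between $2T$ and $3T$, which is nearly filled by the third echo of the preceding pulse. If that echo is early or late, part of the gap stays dark and the next pulse comes sooner. The pulse intervals thus follow a tent map.

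**Choice of parameters.** We take $M=2j/a$, which is allowed for small $b$, and define

$$p_s=j-a,\quad r=\frac ja-1,\quad \alpha_m=1-\frac j{a+mkp_s},\quad s=1+\frac{2\alpha_1-\alpha_2}{r}.$$

Here $r$ is the growth rate of a dark laser, and $\alpha_m$ is its decay rate under $m$ simultaneous echoes. As $k$ runs from 1 to $\infty$, the number $2\alpha_1-\alpha_2$ goes from a negative value to 1. We can therefore choose $k>1$ with $1<s<2$. If $j\ge2a$ and $k\ge3$, then $1/2\le\alpha_1<\alpha_2<1\le r$, and this holds automatically. Put

$$\zeta=\min\Big(\frac14,\frac{\alpha_1}{4r}\Big),\quad L_*=4+\frac{3\alpha_1}r-\frac{s\zeta}2,\quad \theta=L_*+2,\quad F(z)=s\Big(|z|-\frac\zeta2\Big).$$

The map $F$ sends $[-\zeta,\zeta]$ into its interior.

The remaining quantities are fixed in this order: a small $\eta$; a number $\delta<\eta$ and times $S,S'$; a large $T$; and finally $b\le\delta^2e^{-\theta T}/(M+n_0)$. The symbols $C,c$ denote positive constants depending only on $j,a,k$. Since $p'\ge-p$, the choice of $b$ ensures that $h\le\delta$ and $b/p\le\delta$ for a time $\theta T$ after any moment at which $p\ge\delta$.

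We need two estimates for solutions in $R$.

**(A)** *Given $\eta$, for every sufficiently small $\delta$ there is a time $S$ with this property. If $p(t')\ge\delta$, and $u\le3k\delta$ and $h\le\delta$ on $[t',t'']$, then $|p-p_s|+|n-1|\le\eta$ on $[t'+S,t'']$.*

Indeed, while $p\le p_s/4$ we have $\Gamma\le j-p_s/2$. After a bounded time $n$ then exceeds a constant greater than 1. So $p$ reaches $p_s/4$ within a time that depends only on $\delta$.

For $u=h=0$ the Volterra function $H=p-p_s\ln p+n-\ln n$, familiar from epidemic models [16], satisfies $H'=-j(n-1)^2/n$. By LaSalle's principle $(p_s,1)$ is globally asymptotically stable. The attraction is uniform on the compact set $\{p\ge p_s/4,\ n\ge0,\ p+n\le M\}$. Under sufficiently small persistent perturbations, solutions from this set enter a prescribed neighbourhood of $(p_s,1)$ in bounded time and stay there [17]. This proves (A).

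**(B)** *If $\bar\Gamma\ge a$ is piecewise constant with $J$ pieces on an interval, then on that interval*

$$\int|n-j/\bar\Gamma|\,dt\le\frac Ma\Big(J+\int|\Gamma-\bar\Gamma|\,dt\Big).$$

This follows by integrating $(n-j/\bar\Gamma)'=-\bar\Gamma(n-j/\bar\Gamma)+n(\bar\Gamma-\Gamma)$ on each piece.

**The return map.** A state of the transmitter consists of a continuous history $0\le p\le M$ on $[-\theta T,0]$ and a value $n(0)$. We call it *admissible with label* $z\in[-\zeta,\zeta]$ if $p(0)=\delta$, $0\le n(0)\le M-\delta$ and, with $L=L_*-z$,

$$|p-p_s|\le\eta\ \text{ on }[-LT+S,(1-L)T],\qquad p\le\delta\ \text{ outside }[-LT,(1-L)T+S'].$$

The history thus contains one pulse, which began at $-LT$. Note that $L\ge4+5\alpha_1/(2r)$ and $\theta-L=2+z$.

**Lemma 2.** *Starting from an admissible state with label $z$, let $L'T$ be the first time after $2T$ at which $p=\delta$. The state at that time is admissible with label $z'=L_*-L'$, it depends continuously on the initial state, and*

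$$|z'-F(z)|\le C\eta .\tag{12}$$

*Proof.* For $t\in[0,T]$, the times $t-T$ and $t-3T$ lie after the old pulse, and $t-\theta T$ lies before it. Hence $u\le3k\delta$, and (A) gives $|p-p_s|+|n-1|\le\eta$ on $[S,T]$.

On $[T+S,2T]$ we therefore have $u\ge k(p_s-\eta)$. After a bounded time the equation for $n$ gives $(\ln p)'\le-\alpha_1/2$. So $p<\delta$ on $[T+S',2T]$, for an $S'$ independent of $T$ and of the history. This fixes $S'$.

Let $m(y)$ count how many of the intervals

$$[1,2],\qquad[2+z,3+z],\qquad[3,4]$$

contain $y$, and put $\bar\Gamma(t)=a+kp_s\,m(t/T)$. Consider the times from $T$ to the smaller of $L'T$ and $(\theta-1)T$. There $|\Gamma-\bar\Gamma|\le C\eta$, except on a set of length at most $C(S+S')$, on which it is bounded by $C$. By (B), for large $T$,

$$|\ln p(t)-T\chi(t/T)|\le C\eta T .\tag{13}$$

Here $\chi(1)=0$, and $\chi'=r,-\alpha_1,-\alpha_2$ where $m=0,1,2$.

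On $[1,4]$ the sets $m=0$ and $m=2$ each have length $|z|$, and $m\ge1$ on $[1,2]$. Consequently $\chi\le-\alpha_1+r\zeta\le-3\alpha_1/4$ on $[2,4]$, and

$$\chi(4)=-3\alpha_1+(r+2\alpha_1-\alpha_2)|z|=-3\alpha_1+rs|z| .$$

Beyond 4 the slope is $r$. So $\chi$ returns to zero at $4+3\alpha_1/r-s|z|=L_*-F(z)$, which is less than $\theta-1$. Since $|\ln\delta|\le\eta T$ for large $T$, estimate (13) shows that $L'$ exists and satisfies (12). In particular $|z'|\le\zeta$ for small $\eta$.

On $[4T+S',L'T]$ no echo is present, so $\Gamma\le a+(1+3k)\delta$. The length of this interval is at least $cT$. Thus $n>1$ at its end, and the crossing of the level $\delta$ is transversal. This gives continuity.

The new history begins at $(L'-\theta)T=-(2+z')T>-3T$, after the end of the old pulse. The bounds just proved show that it is admissible. ∎

**Positive entropy.** The map $F$ has slopes $\pm s$, so its entropy is $\ln s>0$. Misiurewicz's horseshoe theorem [18] then provides an integer $\nu$ and four disjoint closed intervals whose images under $F^\nu$ each contain all four. Let $J_0,J_1$ be the middle two, and let $g>0$ be the gap between them.

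By (12), the label after $\nu$ returns differs from $F^\nu(z)$ by at most $C\eta(1+s+\dots+s^{\nu-1})$. For small $\eta$, each of $J_0,J_1$ therefore contains two labels that are sent to opposite sides of $J_0\cup J_1$, whichever admissible states carry them.

Take a continuous curve of admissible states with labels running over $J_0$; trapezoidal pulses will do. Let $z_i$ be the label after $i$ returns. Suppose $z_{\nu i}$ maps a subarc onto $J_0$ or $J_1$. By the intermediate value theorem, $z_{\nu(i+1)}$ maps one smaller subarc onto $J_0$ and another onto $J_1$. Hence all $2^\ell$ itineraries of $z_\nu,\dots,z_{\nu\ell}$ occur.

Consider two orbits with different itineraries and firing times $t_i,\tilde t_i$, where $t_0=\tilde t_0=0$. Two corresponding pulse intervals differ by at least $gT$. So there is a first index with $|t_i-\tilde t_i|\ge gT/2$, say $t_i<\tilde t_i$. At time $t_i+S$ one orbit has $p\ge p_s-\eta$ and the other has $p\le\delta$. We obtain $2^\ell$ uniformly separated orbits within a time $(\nu\ell+1)\theta T$.

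Let $\Lambda$ be the closure of the union of the forward orbits of the curve. It is forward invariant, and it is compact by the Arzelà–Ascoli theorem. Its entropy is at least $\ln2/(\nu\theta T)$. Admissibility is a closed condition and cycles last less than $\theta T$, so every orbit in $\Lambda$ passes through admissible states.

**Global synchronization.** Shift time by $\Delta$, so that both lasers have the same input, and wait until the receiver is in $R$. Let $t_i$ be the firing times of the transmitter. We first show that the receiver eventually joins a pulse.

While $p_2\le\delta$,

$$(n_1-n_2)'=-\Gamma_1(n_1-n_2)+n_2(p_2-p_1)\le-\Gamma_1(n_1-n_2)+M\delta .$$

Also $h_1\le\delta$ and $h_2\ge0$. Hence $\ln(p_2/p_1)$ decreases by at most $C\eta T$ on any subinterval of a cycle on which $p_2\le\delta$.

Suppose $p_2\le\delta$ during a whole cycle. On $[t_i+S,t_i+T]$ we have $n_1\le1+\eta$, whereas $n_2\ge1+r/2$ after a bounded time. Over the cycle $\ln(p_2/p_1)$ therefore increases by at least $rT/4$. Since $p_1(t_i)=\delta$, this cannot continue indefinitely.

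So $p_2\ge\delta$ at some time in a cycle $[t_{i-1},t_i]$. Applying the bound on the decrease from the last such time gives $\ln p_2(t_i)\ge-C\eta T$. On $[t_i,t_i+T]$ the input is at most $3k\delta$, so $p_2$ grows to $\delta$ by time $t_i+T/4$. By (A), both lasers are within $\eta$ of $(p_s,1)$ on $[t_i+T/2,t_i+T]$.

Now put $x=\ln(p_2/p_1)$, $y=n_2-n_1$ and $W=|x|+2|y|/a$. Subtracting the equations gives

$$x'=\Big(1+\frac b{p_1}\Big)y-\frac{b(n_2+n_0)}{p_1p_2}(p_2-p_1),\qquad y'=-\Gamma_2\,y-n_1(p_2-p_1).\tag{14}$$

Suppose both lasers are within $2\eta$ of $(p_s,1)$ and $u\le3k\delta$. Then (14) is a linear system whose coefficients are within $C\eta$ of those of the stable system $x'=y$, $y'=-p_sx-jy$. Hence

$$W(t)\le Ce^{-c(t-t')}W(t').$$

In particular $W(t_i+T)\le Ce^{-cT/2}$.

At all times (14) implies $W'\le(2M/a)|p_2-p_1|$, which is at most $(4M/a)p_1W$ as long as $W\le1$. Between $t_i+T$ and $t_{i+1}+S$ we have $\int p_1\,dt\le C\eta T$, so $W$ grows by at most a factor $e^{C\eta T}$.

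For small $\eta$ and large $T$, the error thus stays exponentially small in $T$. The receiver remains within $2\eta$ of $(p_s,1)$ throughout the next plateau $[t_{i+1}+S,t_{i+1}+T]$. By induction, each cycle multiplies $W$ by at most

$$Ce^{C\eta T-c(T-S)}\le\tfrac12 .$$

This completes the proof of Theorem 2. ∎

If (8) also holds and $b>0$, the Corollary carries this chaos along any cascade. Theorem 1 with $k_i=K_i=k/2$ makes it the dynamics on a globally attracting manifold of a bidirectional pair.

## PARAMETER MISMATCHES AND NOISE

We return to the unidirectional pair under the hypotheses of Theorem 1, and take initial data in the compact set

$$\Omega=\{p\ge p_{\min},\ n\ge j/(2\Gamma_M),\ p+n\le M\}.$$

On each part of its boundary the vector field points strictly inwards. So $\Omega$ remains invariant if the receiver's equations contain additional terms of sufficiently small size $\bar f$. On $\Omega$ the last term of (10) is at most a constant $C_\Omega$ times $\bar f$. Adding it to (11) and applying Halanay's inequality again, we obtain

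$$\limsup_{t\to\infty}D(t)\le\frac{C_\Omega\,\bar f}{\rho-q}.\tag{15}$$

This bound does not depend on the delays. It covers bounded noise in the current and in the channel. It also covers a mismatch of size $\mu$ in any laser parameter or strength, since this gives $\bar f=O(\mu)$. The same is true of a delay mismatch, because $|p'|$ is bounded on $\Omega$. There $\mu$ is the absolute mismatch in photon lifetimes, which is consistent with the sensitivity to percentage errors in long delays reported in [5]. White Langevin noise is not covered.

Finally, let both lasers have the same small gain saturation $\epsilon>0$. The set $\Omega$ is still invariant. It is also geodesically convex, being the intersection of two hyperbolic half-planes and a horoball. On $\Omega$ the derivative $Q'$ changes by at most $O(\epsilon)Q$. For sufficiently small $\epsilon$, Lemma 1 therefore holds on $\Omega$ with rate $\rho/2$. The unidirectional part of Theorem 1 and the bound (15) follow as before, with $\rho$ and $\kappa_0$ halved.

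## CONCLUSIONS

We have shown that the stability of synchronization under incoherent feedback and injection can be established analytically, and globally. When $2\sqrt j+\tau_p/\tau_s\ge1$, the laser forgets its initial state under every incoherent input. An open-loop receiver then reproduces any multiple-delay transmitter, and cascades and balanced bidirectional pairs synchronize as well. For every pump above threshold we have also constructed chaos to which the receiver provably synchronizes from any initial state.

The results have definite limits. The simulations of [5] use $j\approx0.034$ and strong receiver feedback, and lie outside Theorem 1. With the same gain and current, (8) is met by raising $\tau_p$ from 2 ps to 5.5 ps. Theorem 2 does apply to the values of $j$ and $a$ in [5], but it requires amplified feedback and spontaneous emission that is exponentially small in the delay. It does not assert that the chaotic set is an attractor. The optimal constant in (8) and realistic bounds on the receiver feedback remain to be found.
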